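\documentclass[journal,draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\tS}{\tilde S}
\newcommand{\tY}{\tilde Y}

\begin{document}

\title{The cost of exploration in sequential anomaly identification under generalized error metrics}
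\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential identification of anomalous data sources is studied when the average number of observations per time instant is bounded and some errors are tolerated, either in total or separately for false positives and false negatives. Known policies minimize the expected time for stopping up to a factor $1+o(1)$ as the error level $\alpha$ goes to 0. Here, the additive excess over the minimum is determined. Assuming only finite Kullback-Leibler numbers, a single policy has excess $O(\log\log(1/\alpha))$ under every anomalous subset. In contrast to the full-sampling case, this cannot in general be improved to $O(1)$. Under second moments, the best excess is $(\kappa_A+o(1))\log\log(1/\alpha)$, where $\kappa_A$ is an explicit function of the anomalous subset $A$, and one policy attains it for all $A$. For the generalized misclassification rate this is proved for all parameter values, and a bounded excess is possible exactly when all $\kappa_A$ vanish. For the generalized familywise error rates it is proved under a regularity condition that holds for almost all parameter values.
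\end{abstract}

\section{Introduction}

Fault monitoring, intrusion detection and spectrum sensing all require deciding, from data that arrive over time, which of several sources behave abnormally. When observations are scarce, one must choose where to look as well as when to stop. This is a problem of sequential design of experiments \cite{chernoff}. Under classical error metrics it has been studied in, e.g., \cite{cohen,tf23}, and for composite hypotheses in \cite{tfm}.

Under classical metrics, the hardest source dictates the time of the decision. Song and Fellouris \cite{sf} considered instead the probability of $k$ errors of any kind, and the probabilities of $k_1$ false positives and of $k_2$ false negatives. Tsopelakos and Fellouris \cite{tf} added a sampling constraint to these two formulations. Write $L:=|\log\alpha|$, where $\alpha$ is the error level, and let $\cJ_A$ be the smallest expected time for stopping when $A$ is the anomalous subset. The main result of \cite{tf} is that $\cJ_A\sim L/v_A$ for an explicit $v_A$, and that one policy achieves this for every $A$. The lower bound there assumes an $x\log x$ moment of the log-likelihood ratios. The policy is given for an integer budget, or under a side condition. When the optimal design ignores some sources, it samples them a polynomial number of times and requires moments of order greater than 4.

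Sharper results are known for neighbouring problems. With full sampling, Liu and Song \cite{ls} proved that the rules of \cite{sf} exceed $\cJ_A$ by $O(1)$ for every $A$, and they identified a term of order $\sqrt L$ in $\cJ_A$. For sequential design with a single correct decision, higher-order terms are studied in \cite{keener,lalley,pc}. For problems with several correct decisions, first-order results appear in \cite{dk,ds}, and the question of lower-order terms is raised in \cite{dk}. We know of no earlier bound better than $o(L)$ on the excess $\Exp_A[T]-\cJ_A$ in the problem of \cite{tf}.

In view of \cite{ls}, one may expect that a single policy has bounded excess for every $A$. We disprove this and determine what holds in its place.
\begin{itemize}
\item[(i)] For both metrics and every real budget, finite Kullback-Leibler (KL) numbers suffice for $\cJ_A\sim L/v_A$ and for a policy whose excess is $O(\log L)$ under every $A$.
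\item[(ii)] For the generalized misclassification rate, under second moments and with no other assumption, we find the smallest possible coefficient $\kappa_A$ of $\log L$. One explicit policy has excess at most $(1+o(1))\kappa_A\log L+O(1)$ under every $A$. We also find $\cJ_A$ up to $O(1)$.
\item[(iii)] For the generalized familywise error rates, we find and attain the smallest coefficient when certain dual variables are unique. This covers every budget up to 1 and almost all parameter values. In the remaining cases we prove only (i).
\end{itemize}
The reason for the term $\log L$ is that a source worth ignoring in its true state may be worth sampling in its other state. Overlooking this costs order $L$, so the state must be checked to an error probability of order $1/L$.

This mechanism, and the change of measure that quantifies it, come from the regret bounds of Lai and Robbins \cite{lr} and Graves and Lai \cite{gl}. Our stopping rules are those of \cite{sf}, up to the form of the thresholds. Our sampling rule re-solves a linear program and thresholds its solution at one half, an idea from online allocation \cite{ag,vb}. Pricing Gaussian fluctuations by dual variables goes back to \cite{keener}. The pilot sample and time cap behind (i) have close counterparts in \cite{pc}.

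Section \ref{s:form} formulates the problems, and Section \ref{s:lp} studies the associated max-min problems. Section \ref{s:lb} states the lower bounds. Section \ref{s:rules} introduces the components of our policies, and Section \ref{s:opt} shows that these attain the bounds. Section \ref{s:ex} gives examples and Section \ref{s:con} concludes. Proofs are in the appendices.

We write $[M]:=\{1,\dots,M\}$. For vectors, $|x|$ is the maximum norm, $x\circ y$ the coordinatewise product, and $\one_U$ the indicator vector of a set $U$. Positive and negative parts $x^\pm$ are taken coordinatewise. The letters $C$ and $\eta$ denote positive constants that may change from line to line and depend neither on $\alpha$ nor on the policy. All limits are as $\alpha\to0$, and $\ell:=\log L$.

\section{Problem formulation}\label{s:form}

There are $M$ independent sources of iid observations. Source $i$ has density $f_{1i}$ if it is anomalous and $f_{0i}$ otherwise, and $\Pro_A$ is the law when the anomalous subset is $A\subseteq[M]$. At each time $n$, a \emph{policy} observes a possibly empty set of sources, chosen from the earlier data and independent randomization. With $\cF_n$ the information at time $n$, it stops at an almost surely finite stopping time $T$ and declares an $\cF_T$-measurable set $\Delta$ anomalous. Let $N_i(n)$ be the number of observations from source $i$ up to time $n$, and $\Lambda_i(n)$ the sum of $\log(f_{1i}/f_{0i})$ over them. Set $\fD_n:=\{i:\Lambda_i(n)\ge0\}$.

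\subsection{The sampling constraint}
Fix a real $K\in(0,M]$. As in \cite{tf}, we require
\begin{equation}\label{budget}
\textstyle\sum_i N_i(T)\le KT .
\end{equation}
Our policies use this constraint as posed: they may observe more than $K$ sources at one instant and compensate later. For integer $K$, the rules of \cite{tf} also obey the stricter bound of $K$ sources per instant.

\subsection{The error constraints}
Control of the \emph{generalized misclassification rate}, with $k\in[M]$, means that
\[
\Pro_A(|A\triangle\Delta|\ge k)\le\alpha\qquad\text{for all }A.
\]
Control of the \emph{generalized familywise error rates}, with $k_1,k_2\ge1$ and $k_1+k_2\le M$, means that
\[
\Pro_A(|\Delta\setminus A|\ge k_1)\le\alpha,\quad \Pro_A(|A\setminus\Delta|\ge k_2)\le\beta\qquad\text{for all }A.
\]
Here $|\log\alpha|=r|\log\beta|$ for a fixed $r>0$. In the first problem we set $r:=1$. In either problem, $\cC(\alpha)$ is the class of policies that satisfy \eqref{budget} and the error constraints, and
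\[
\cJ_A:=\inf_{\cC(\alpha)}\Exp_A[T],\qquad \cR_A:=\Exp_A[T]-\cJ_A .
\]
We call $\cR_A$ the \emph{excess}. A family of policies in $\cC(\alpha)$, indexed by $\alpha$, is \emph{uniformly good} if $\cR_A=o(L^\epsilon)$ for all $A$ and all $\epsilon>0$.

\subsection{Distributional assumptions}
Throughout, the KL numbers $I_i:=\int f_{1i}\log(f_{1i}/f_{0i})$ and $J_i:=\int f_{0i}\log(f_{0i}/f_{1i})$ are positive and finite. For the sharp constants we assume
\begin{equation}\label{mom}
\textstyle\int(f_{0i}+f_{1i})\log^2(f_{1i}/f_{0i})<\infty,\qquad i\in[M].
\end{equation}
Let $F_i(A):=I_i$ and $s^A_i:=1$ for $i\in A$, and $F_i(A):=J_i$ and $s_i^A:=-1$ otherwise. Let $\bar F_i:=I_i\vee J_i$. Under $\Pro_A$, the increments of $s_i^A\Lambda_i$ have mean $F_i(A)$ and variance $\sigma_i^2(A)>0$.

\section{The max-min optimization problems}\label{s:lp}

To each decision $B\subseteq[M]$ we attach a polytope $\Omega_B$. In the first problem, it is the convex hull of the vectors $\one_U$ with $|U|=k$. In the second, it is the convex hull of the vectors $\one_U$ with $U\subseteq B$, $|U|=k_1$, and $r\one_U$ with $U\subseteq B^c$, $|U|=k_2$. Let
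\[
\Omega_{A,B}:=\{w\circ\one_{(A\triangle B)^c}:w\in\Omega_B\}.
\]
For a polytope $\Omega\subset[0,\infty)^M$ and a vector $F\ge0$, set $G_\Omega(y):=\min_{w\in\Omega}w\cdot y$ and
\[
\phi_F(w,\lambda):=K\lambda+\sum_i(w_iF_i-\lambda)^+.
\]
Linear programming duality gives
\begin{equation}\label{lp}
v(\Omega,F):=\max_{c\in[0,1]^M,\ \sum c_i\le K}G_\Omega(c\circ F)=\min_{w\in\Omega,\ \lambda\ge0}\phi_F(w,\lambda).
\end{equation}
A maximizer $c$ is an \emph{optimal} vector of sampling frequencies. The minimizers $(w,\lambda)$ are the \emph{dual solutions}, and they form a polytope $\cW(\Omega,F)$. The variable $\lambda$ is the information value of one unit of budget.

We write $G_{A,B}:=G_{\Omega_{A,B}}$, $v_{A,B}:=v(\Omega_{A,B},F(A))$ and $v_A:=\max_Bv_{A,B}>0$. This is the first-order constant of \cite{tf}, written without case distinctions. We also set
\[
d:=L+(1\vee r)M\log2,\qquad t_A:=d/v_A .
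\]

\subsection{The case of generalized misclassification error rate}
Here $\Omega:=\Omega_B$ does not depend on $B$, and $v_A=v(\Omega,F(A))$. We drop $\Omega$ from the notation. For $x\in\mathbb R^M$, let
\[
\Psi_F(x):=\max_{(w,\lambda)\in\cW(F)}(-w\cdot x),
\]
and let $\lambda_F(x)$ be the largest $\lambda$ among the maximizers. Let $\bar\lambda_F:=\lambda_F(0)$, and let $H_F$ be the set of $i$ for which $w_i$ is not constant on $\cW(F)$. A subscript $A$ stands for $F(A)$.

The \emph{hyperplanes of $F$} are those orthogonal to the nonzero differences $w-w'$ of vertices of $\cW(F)$. On each open cell that they cut out, the maximizing $w$ is unique and constant, so $\Psi_F$ is linear and $\lambda_F$ is constant. Also, $\lambda_F(x)$ depends only on the coordinates in $H_F$.

\begin{lemma}\label{l:mis}
Let $c$ be optimal for $F(D)$, let $P$ be its support, and let $F^0:=F(D)\circ\one_P$. Write $|F'|_{P^c}:=\max_{i\notin P}F'_i$, with $\max\emptyset:=0$.
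\begin{itemize}
\item[(i)] For $i\notin P$ we have $w_i=1$ on $\cW(F(D))$ and on $\cW(F^0)$. If $F_i(D)<\bar\lambda_D$, then $i\notin P$.
\item[(ii)] The entries $c_i$, $i\in H_D$, are positive and the same for all optimal $c$.
\item[(iii)] Let $F'\ge0$ agree with $F(D)$ on $P$. If $|F'|_{P^c}>\bar\lambda_D$, then $v(F')>v_D$. Otherwise $v(F')=v_D$, $c$ is optimal for $F'$, $\bar\lambda_{F'}=\bar\lambda_D$, and
\[
\cW(F')=\{(w,\lambda)\in\cW(F^0):\lambda\ge|F'|_{P^c}\},\qquad \lambda_{F'}(x)=\lambda_{F^0}(x)\vee|F'|_{P^c}.
\]
For two vectors of the latter kind, $\Psi_{F'}(x)=\Psi_{F''}(x)$ if and only if $\lambda_{F'}(x)=\lambda_{F''}(x)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}Appendix \ref{a:lp}.\end{IEEEproof}

\subsection{The case of generalized familywise error rates}
Call a decision $B$ \emph{optimal} for $A$ if $v_{A,B}=v_A$.

\begin{definition}
The subset $A$ is \emph{regular} if $\lambda$ and $\mu_i:=(w_iF_i(A)-\lambda)^+$, $i\in[M]$, take the same values at all dual solutions of all optimal decisions. We then set $\bar w_i:=(\lambda+\mu_i)/F_i(A)$.
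\end{definition}

\begin{lemma}\label{l:fam}
(i) If $K\le1$, every $A$ is regular. For each $r$, the same holds for Lebesgue-almost every $(K,I_1,J_1,\dots,I_M,J_M)$.

(ii) If $A$ is regular, each optimal $B$ has a unique dual solution $(w^B,\lambda)$, and $p^B:=\bar w-w^B\ge0$. With $P:=\{i:p_i^B=0\}$, replacing $F(A)$ by $F(A)\circ\one_P$ changes neither the value nor the set of dual solutions.
\end{lemma}
\begin{IEEEproof}Appendix \ref{a:lp}.\end{IEEEproof}

\subsection{A perturbed problem}
Fix $\Omega$, a set $P$, and a vector $F\ge0$ supported on $P$ with $v:=v(\Omega,F)>0$. Given evidence $x\in\mathbb R^M$ and a budget debt $b\in\mathbb R$, let $\tau(x,b)$ be the least $t$ for which some $\nu$ supported on $P$ satisfies
\begin{equation}\label{plan}
0\le\nu_i\le t\ \ (i\in P),\qquad \textstyle\sum_i\nu_i+b\le Kt,\qquad G_\Omega(F\circ\nu+x)\ge d .
\end{equation}
Let $\nu(x,b)$ be the optimal $\nu$ of least Euclidean norm.

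\begin{lemma}\label{l:tau}
The maps $\tau$ and $\nu$ are Lipschitz, with constants that do not depend on $d$, and $\tau(0,0)=d/v$. There is $\epsilon_0>0$ such that
\begin{equation}\label{value}
v\,\tau(x,b)\le d+\max_{(w,\lambda)\in\cW(\Omega,F)}(\lambda b-w\cdot x)+C(|x|+|b|-\epsilon_0d)^+ .
\end{equation}
\end{lemma}
\begin{IEEEproof}Appendix \ref{a:lp}.\end{IEEEproof}

\section{Universal asymptotic lower bounds}\label{s:lb}

The first-order approximation needs no moment condition beyond finite KL numbers.

\begin{theorem}\label{t:first}
In both problems, $\cJ_A\sim L/v_A$ for every $A$.
\end{theorem}
\begin{IEEEproof}Appendix \ref{a:lb}.\end{IEEEproof}

\subsection{The case of generalized misclassification error rate}
Let $c$ be optimal for $F(A)$, and let $\xi$ have independent coordinates $\xi_i\sim\mathcal N(0,c_i\sigma_i^2(A))$. Set $\gamma_i:=1$ if $\bar F_i>\bar\lambda_A$, and $\gamma_i:=1/2$ otherwise. Define
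\begin{equation}\label{kappa}
\kappa_A:=\frac1{v_A}\sum_{i=1}^M\gamma_i\,\Exp\Big[\Big(\frac{\lambda_A(\xi)}{F_i(A)}-1\Big)\one\{F_i(A)<\lambda_A(\xi)<\bar F_i\}\Big].
\end{equation}
By Lemma \ref{l:mis}(ii), neither $\kappa_A$ nor $\Exp[\Psi_A(\xi)]$ depends on the choice of $c$.

\begin{theorem}\label{t:lbmis}
Suppose \eqref{mom} holds, and let $A\subseteq[M]$.
\begin{itemize}
\item[(i)] $\cJ_A=L/v_A+v_A^{-3/2}\,\Exp[\Psi_A(\xi)]\sqrt L+o(\sqrt L)$. The remainder is $O(1)$ if the log-likelihood ratios have finite third moments. If $H_A=\emptyset$, then $\cJ_A=L/v_A+O(1)$.
\item[(ii)] Every uniformly good family satisfies $\liminf\cR_A/\log L\ge\kappa_A$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}Appendix \ref{a:lb}, where \eqref{bench} gives $\cJ_A$ up to $O(1)$ under \eqref{mom} alone.\end{IEEEproof}

\begin{remark}
The value $v_A$ is concave and piecewise linear in $K$. For all but finitely many $K$, every dual solution therefore has $\lambda=\partial v_A/\partial K$, and
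\[
\kappa_A=\frac1{v_A}\sum_{i:\ F_i(A)<\lambda<\bar F_i}\Big(\frac{\lambda}{F_i(A)}-1\Big).
\]
Each source in this sum needs $\log L/F_i(A)$ observations, and each of them wastes $\lambda-F_i(A)$ units of information. At the remaining budgets, the value of the budget depends on the fluctuations of the data. A source may then be useful for only order $\sqrt L$ observations, which explains $\gamma_i=1/2$.
\end{remark}

\subsection{The case of generalized familywise error rates}
For regular $A$, define
\begin{equation}\label{kappa2}
\kappa_A:=\frac1{v_A}\min_{B\text{ optimal}}\ \min\Big\{p^B\cdot y:\ y\ge0,\ \sum_{i\in A\triangle A'}y_i\ge1\text{ whenever }v_{A'}>v_A\Big\}.
\end{equation}

\begin{theorem}\label{t:lbfam}
Suppose \eqref{mom} holds and all subsets are regular. Then, for every $A$, $\cJ_A=L/v_A+O(1)$, and every uniformly good family satisfies $\liminf\cR_A/\log L\ge\kappa_A$.
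\end{theorem}
\begin{IEEEproof}Appendix \ref{a:lb}.\end{IEEEproof}

\section{Stopping, decision and tracking rules}\label{s:rules}

\subsection{Stopping and decision rules}
Define
\[
Q(n):=\max_BG_{\Omega_B}\big((s^B\circ\Lambda(n))^+\big).
\]
This is the sum-intersection statistic of \cite{sf} in the first problem and a version of the leap statistic of \cite{sf} in the second. For all $D$ and $B$, we have $Q(n)\ge G_{D,B}(s^D\circ\Lambda(n))$.

Suppose a sampling rule is \emph{halted} at a finite stopping time $\rho$. We \emph{complete} it to a policy as follows. Sample all sources until the first $n\ge\rho$ with $Q(n)\ge d$, and let $\Delta$ be a maximizing $B$ at that time. Then wait, without sampling, until \eqref{budget} holds.

\begin{proposition}\label{p:comp}
The completed policy belongs to $\cC(\alpha)$, and
\[
\Exp_A[T\mid\cF_\rho]\le\max\Big\{\rho,\frac1K\sum_iN_i(\rho)\Big\}+C\Big(1+(d-Q(\rho))^++\sum_i(s_i^A\Lambda_i(\rho))^-\Big).
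\]
\end{proposition}
\begin{IEEEproof}Appendix \ref{a:rules}.\end{IEEEproof}

\subsection{The tracking rule}
This rule starts at a stopping time $n_0$ with a working hypothesis $D$, a decision $B$ and a set $P$, all known at time $n_0$. It uses \eqref{plan} with $\Omega=\Omega_{D,B}$ and $F=F(D)\circ\one_P$, for which we assume $v(\Omega,F)>0$. Set
\[
b:=\sum_iN_i(n_0)-Kn_0,\qquad N'(n):=N(n)-N(n_0),\qquad x(n):=s^D\circ\Lambda(n)-F\circ N'(n).
\]
The time and the observations that remain in the current plan are
\[
u(n):=\tau(x(n),b)-(n-n_0),\qquad a_i(n):=\nu_i(x(n),b)-N_i'(n).
\]
The rule halts at the first time $\rho\ge n_0$ with $u(\rho)\le0$. Until then, it samples at time $n+1$ the sources $i\in P$ with $a_i(n)\ge u(n)/2$.

\begin{proposition}\label{p:track}
Suppose \eqref{mom} holds, and let $\epsilon>0$ and $\tau_0:=\tau(x(n_0),b)$. On the event that $D$ agrees with $A$ on $P$, there is $W\ge0$ with $\Exp_A[W\mid\cF_{n_0}]\le C_\epsilon$ such that
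\begin{gather}
\rho-n_0\le2\tau_0+W,\qquad |x(\rho)-x(n_0)|\le\epsilon\tau_0+W,\qquad |N'(\rho)-\nu(x(\rho),b)|\le W,\label{tr1}\\
\max\Big\{\rho,\frac1K\sum_iN_i(\rho)\Big\}\le n_0+\tau(x(\rho),b)+W,\qquad Q(\rho)\ge d-W.\label{tr2}
\end{gather}
\end{proposition}
\begin{IEEEproof}Appendix \ref{a:rules}.\end{IEEEproof}

Every policy that uses the tracking rule is halted at time $\bar n:=\lceil3\max_Dt_D\rceil$ at the latest, whatever its stage, and then completed. In the proofs, $\rho$ denotes the halting time without this cap.

\section{Asymptotically optimal sampling rules}\label{s:opt}

\subsection{A bound for all parameter values}

\begin{theorem}\label{t:all}
In both problems, with only finite KL numbers, there is a family in $\cC(\alpha)$ with $\cR_A=O(\log L)$ for every $A$.
\end{theorem}
\begin{IEEEproof}Appendix \ref{a:opt}.\end{IEEEproof}

This family calls on near-minimizers of $\Exp_D[T]$ and so is not explicit, unlike the two below. The proof is uniform over $r$ in compact subsets of $(0,\infty)$, so it covers the regime $|\log\alpha|\sim r|\log\beta|$ of \cite{tf}. So does Theorem \ref{t:first}, by monotonicity in $\beta$ and continuity of $v_A$ in $r$.

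\subsection{The case of generalized misclassification error rate}
For each $D$, fix an optimal $c(D)$ with support $P(D)$. Let $C_0$ be a large constant. The rule has four stages, the first three of which end at times $n_1\le n_2\le n_3$.

\emph{Stage 1.} At time $n$, assign the task $|\Lambda_i|\ge\ell$ to each $i\in P(\fD_n)$ and to each $i$ with $\bar F_i>\bar\lambda_{\fD_n}$. If all tasks are met, end the stage. Otherwise sample $P(\fD_n)$ and the sources with unmet tasks. At the end, fix $D:=\fD_{n_1}$, $c:=c(D)$ and $P:=P(D)$.

\emph{Stage 2.} Sample source $i$ at time $n+1$ if $N_i(n)<c_i\,(n+1)$. With
\[
z(n):=(s^D\circ\Lambda(n)-F(D)\circ N(n))\circ\one_P,
\]
end the stage at the first $n\ge n_1$ such that $t_D-n\le C_0(\sqrt L+|z(n)|)$. Set $\hat\lambda:=\lambda_{F^0}(z(n_2))$, where $F^0:=F(D)\circ\one_P$.

\emph{Stage 3.} At time $n$, let $f:=|F(\fD_n)|_{P^c}$. If $f>\hat\lambda$, call the first $j\notin P$ with $F_j(\fD_n)=f$ the \emph{reserve}, and assign it the task $|\Lambda_j|\ge\ell$. Assign the task $|\Lambda_i|\ge\ell/2$ to each $i\notin P$ with $\bar F_i>\hat\lambda\vee f$. If all tasks are met, end the stage. Otherwise sample $P$ and the sources with unmet tasks.

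\emph{Stage 4.} Let $P'$ consist of $P$ and the final reserve, if there is one. Let $D'$ agree with $D$ on $P$ and with $\fD_{n_3}$ off $P$. Run the tracking rule from time $n_3$ with $(D',D',P')$.

\begin{theorem}\label{t:ubmis}
Suppose \eqref{mom} holds and $C_0$ is large enough. The completed policy belongs to $\cC(\alpha)$ and, for every $A$,
\[
\cR_A\le(1+o(1))\,\kappa_A\log L+O(1).
\]
\end{theorem}
\begin{IEEEproof}Appendix \ref{a:opt}.\end{IEEEproof}

\subsection{The case of generalized familywise error rates}
For each $D$, fix $(B,y)$ attaining \eqref{kappa2} for $D$, and let $P:=\{i:p_i^B=0\}$. We may and do take $y_i=1$ on $P$.

\emph{Stage 1.} Sample all sources $\lceil\sqrt\ell\,\rceil$ times. Let $D$ be the resulting value of $\fD_n$, with its $B$, $y$ and $P$.

\emph{Stage 2.} Let $q_i:=\lceil(y_i\ell+\ell^{2/3})/F_i(D)\rceil$. During $\max_iq_i$ instants, sample $P$ throughout and each $i\notin P$ exactly $q_i$ times. The check \emph{passes} if then $s_i^D\Lambda_i\ge y_i\ell$ for all $i$. If it fails, sample all sources until $\min_i|\Lambda_i|\ge\ell$, reset $D$ to $\fD_n$, and reset $B$ and $P$ accordingly.

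\emph{Stage 3.} Run the tracking rule with $(D,B,P)$.

\begin{theorem}\label{t:ubfam}
Suppose \eqref{mom} holds and all subsets are regular. The completed policy belongs to $\cC(\alpha)$, and $\cR_A\le(\kappa_A+o(1))\log L$ for every $A$.
\end{theorem}
\begin{IEEEproof}Appendix \ref{a:opt}.\end{IEEEproof}

A family with $\max_A\cR_A=O(\log L)$ is uniformly good. The upper and lower bounds thus combine as follows.

\begin{corollary}
Suppose \eqref{mom} holds and, in the second problem, that all subsets are regular. Then
\[
\inf_{\cC(\alpha)}\ \max_A\big(\Exp_A[T]-\cJ_A\big)=\Big(\max_A\kappa_A+o(1)\Big)\log\log(1/\alpha).
\]
In the first problem, the left side is bounded if and only if $\kappa_A=0$ for all $A$.
\end{corollary}

\section{Examples}\label{s:ex}

\subsection{Controlling the generalized misclassification error}
All $\kappa_A$ vanish if $I_i=J_i$ for every $i$. By Lemma \ref{l:mis}(i), they also vanish if $k=1$ or $K=M$, since some optimal $c$ then has full support.

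Now take three identical sources with $I>2J$, and let $k=2$, $K=1$. For $A=\{1,2\}$, the vector $c=(\frac12,\frac12,0)$ is optimal, and the only dual solution is $w=(\frac12,\frac12,1)$, $\lambda=I/2$. Hence
\[
\cJ_A=2L/I+O(1),\qquad\kappa_A=1/J-2/I>0 ,
\]
and no policy has bounded excess under all subsets. The condition $I>2J$ holds, for instance, for $\mathcal N(0,1)$ against $\mathcal N(0,16)$, where $\kappa_A\approx0.76$.

The factor $\gamma_i=1/2$ does occur. Let $M=4$, $k=3$, $K=3/2$, $F(A)=(6,3,1,\frac12)$, $\bar F_3=1$ and $\bar F_4=3/2$. Then $c=(\frac12,1,0,0)$ and $v_A=3$. The dual solutions are $w=(\lambda/6,1-\lambda/6,1,1)$ with $1\le\lambda\le2$. So $\lambda_A(\xi)$ equals 1 or 2, each with probability $1/2$, and $\kappa_A=1/12$.

\subsection{Controlling the generalized familywise errors}
Here exploration can be costly even when $I_i=J_i$, as with Gaussian mean shifts. Let $M=3$, $k_1=2$, $k_2=K=r=1$, $I_1=I_2=1$ and $\frac12<I_3<1$. For $A=\{1,2\}$, the only optimal decision is $B=[3]$, with $v_A=\frac12$ and $p^B=(0,0,1/(2I_3))$. Since $v_{[3]}\ge2/(2+1/I_3)>\frac12$, we get $\kappa_A=1/I_3$.

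\section{Conclusion}\label{s:con}

When errors are tolerated and sampling is constrained, a policy that must perform well under every anomalous subset loses at most order $\log\log(1/\alpha)$ time instants, and in general it cannot lose less. The exact coefficient has been found for the generalized misclassification rate at all parameter values, and for the generalized familywise error rates at regular ones. Its value at the irregular ones remains open. So does its value when no more than $K$ sources may be observed at any instant.

\appendices

\section{The max-min problems}\label{a:lp}

We use two facts about a polyhedron $\{z:\mathsf Hz\le h\}$ with a fixed matrix $\mathsf H$, valid for all $h$ for which it is nonempty. First, the distance from any $z$ to it is at most $C|(\mathsf Hz-h)^+|$ (Hoffman's bound \cite{hoffman}). Second, the Euclidean projection of a fixed point onto it is Lipschitz in $h$ \cite{yen}.

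Complementary slackness in \eqref{lp} says the following. If $c$ is optimal and $(w,\lambda)$ is a dual solution, then $w$ attains $G_\Omega(c\circ F)$, and
\begin{equation}\label{cs}
c_i=1\text{ if }w_iF_i>\lambda,\qquad c_i=0\text{ if }w_iF_i<\lambda,\qquad \textstyle\sum_ic_i=K\text{ if }\lambda>0.
\end{equation}

\begin{IEEEproof}[Proof of Lemma \ref{l:mis}]
Write $F=F(D)$. Since $F^0\le F$ and $c\circ F^0=c\circ F$, the vector $c$ is also optimal for $F^0$, with value $v_D$. Let $\theta>0$ be the $k$th smallest entry of $c\circ F$. A vector $w$ that attains $G_\Omega(c\circ F)$ has $w_i=1$ if $c_iF_i<\theta$, and $w_i=0$ if $c_iF_i>\theta$. Together with \eqref{cs}, this gives (i) and the positivity in (ii).

Let $c'$ be optimal too, with level $\theta'$, and let $E:=\{i:c_i\ne c'_i\}$. By \eqref{cs}, $w_iF_i=\lambda$ on $\cW(F)$ for all $i\in E$. If $E$ meets $H_D$, there are two dual solutions with different $\lambda$. Their midpoint has $\lambda>0$ and $0<w_i<1$ on $E$. Hence $c_iF_i=\theta$ and $c_i'F_i=\theta'$ on $E$, while $c$ and $c'$ both sum to $K$. This forces $\theta=\theta'$ and $E=\emptyset$, a contradiction. So (ii) holds.

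For (iii), note that $\phi_{F'}\ge\phi_{F^0}\ge v_D$. By (i), equality holds throughout exactly at the points of $\cW(F^0)$ with $\lambda\ge|F'|_{P^c}$. Taking $F'=F$ shows that $\bar\lambda_{F^0}=\bar\lambda_D$, and the claims about $v(F')$, $c$ and $\cW(F')$ follow. Finally, the function $\lambda\mapsto\max\{-w\cdot x:(w,\lambda)\in\cW(F^0)\}$ is concave, and it is strictly decreasing to the right of its largest maximizer $\lambda_{F^0}(x)$. This gives the remaining claims.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{l:fam}]
(i) If $c$ has at most one positive entry, it has at least $k_1+k_2-1$ zeros. Then it has $k_1$ zeros in $B$ or $k_2$ zeros in $B^c$, and its value is 0. For $K\le1$, an optimal $c$ therefore has all $c_i<1$. By \eqref{cs}, $\mu=0$, and so $\lambda=v_A/K$.

Each $v_{A,B}$ is locally Lipschitz in $(K,F(A))$. At almost every point, all these functions are differentiable, and those with equal values have equal gradients. For a dual solution $(w,\lambda)$, the function $(K,F)\mapsto K\lambda+\sum_i(w_iF_i-\lambda)^+$ majorizes $v_{A,B}$ and touches it at the given point. Thus $\lambda=\partial v_{A,B}/\partial K$. Moreover, $\partial v_{A,B}/\partial F_i\le w_i$, with equality if $w_iF_i>\lambda$. So $\mu_i=(F_i\,\partial v_{A,B}/\partial F_i-\lambda)^+$, and regularity follows.

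(ii) Fix an optimal $c$. On its support, $w_i=\bar w_i$ by \eqref{cs}. Write $w=\hat w\circ\one_{(A\triangle B)^c}$, where $\hat w\in\Omega_B$ minimizes $\hat w\cdot y$ for $y:=c\circ F(A)\circ\one_{(A\triangle B)^c}$. If $|B|<k_1$, then $\hat w$ vanishes on $B$. Otherwise the set $B_0$ of zeros of $y$ in $B$ has fewer than $k_1$ elements, since $v_A>0$. Minimality then gives
\[
\hat w_i=\frac1{k_1-|B_0|}\sum_{j\in B\setminus B_0}\hat w_j,\qquad i\in B_0,
\]
and the right side is already determined. The same argument applies to $B^c$, so $w$ is unique.

We have $p_i^BF_i(A)=(\lambda-w_i^BF_i(A))^+$, which is positive exactly off $P$. The convex functions $\phi_{F(A)}$ and $\phi_{F(A)\circ\one_P}$ therefore coincide near $(w^B,\lambda)$, and so they have the same unique minimizer.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{l:tau}]
For $t\ge0\vee(b/K)$, duality shows that the largest value of $G_\Omega(F\circ\nu+x)$ under the first two constraints in \eqref{plan} is
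\[
\min_{w\in\Omega,\ \lambda\ge0}\{t\phi_F(w,\lambda)+w\cdot x-\lambda b\}.
\]
This minimum is attained in the finite set $\mathcal V$ of points $(w,\lambda)$ that lie under vertices of the epigraph of $\phi_F$. Hence
\[
\tau(x,b)=\max\Big\{0,\ \frac bK,\ \max_{(w,\lambda)\in\mathcal V}\frac{d+\lambda b-w\cdot x}{\phi_F(w,\lambda)}\Big\}.
\]
So $\tau$ is Lipschitz, and $\nu$ is Lipschitz by the projection property. We have $\phi_F\ge v$, with equality only at dual solutions. For small $\epsilon_0$ and $|x|+|b|\le\epsilon_0d$, the maximum is thus attained at a dual solution. This proves \eqref{value} on that set, and the Lipschitz property extends it to all $(x,b)$.
\end{IEEEproof}

\section{Random walk estimates}\label{a:rw}

From now on, $A$ is fixed, $\Pro$ and $\Exp$ refer to $\Pro_A$, and $F=F(A)$. The law of a policy is unchanged if each source's observations are drawn in order from a sequence generated in advance. Thus
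\[
Y_i(n):=s^A_i\Lambda_i(n)=S_i(N_i(n)),
\]
where the $S_i$ are independent random walks with drifts $F_i$. Let $\tS_i(s):=S_i(s)-sF_i$, with increments $\tilde X_i(s)$, and let $\tY(n):=\tS(N(n))$.

The processes $e^{-S_i}$ and $\exp(-\sum_{i\in U}Y_i)$, $U\subseteq[M]$, are martingales with mean one. Hence, for $y>0$,
\begin{equation}\label{ville}
\Pro\big(\inf_sS_i(s)\le-y\big)\le e^{-y},\qquad \Pro\Big(\inf_n\sum_{i\in U}Y_i(n)\le-y\Big)\le e^{-y}.
\end{equation}
In particular, $Z:=\sum_i\sup_sS_i(s)^-$ has mean at most $M$.

For $y\ge0$, let $\Theta_i(y):=1+\sup\{s\ge0:S_i(s)\le y\}$. We have $\Pro(S_i(s)\le y)\le e^{y/2}(\Exp e^{-S_i(1)/2})^s$, and the base is less than 1. So every $L^p$ norm of $\Theta_i(y)$ is $O(1+y)$. By the strong law, $\Theta_i(y)/y\to1/F_i$ almost surely and in $L^1$. The strong law also shows that
\[
W_\epsilon:=\max_i\sup_{s\ge0}\big(|\tS_i(s)|-\epsilon s\big)
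\]
is finite.

\begin{lemma}\label{l:sum}
Under \eqref{mom}, $\sum_{j\ge0}\Exp(\max_{s\le2^j}|\tS_i(s)|-\epsilon2^j)^+<\infty$ for all $i$ and $\epsilon>0$. Consequently, $\Exp W_\epsilon<\infty$.
\end{lemma}
\begin{IEEEproof}
Let $h=2^j$. Split each increment $\tilde X$ according to whether $|\tilde X|\le h$, and center both parts. Bound the large part in $L^1$, and the small part by Doob's inequality in $L^4$. The $j$th term is then at most
\[
2h\,\Exp[|\tilde X|;|\tilde X|>h]+C_\epsilon\big(h^{-2}\,\Exp[\tilde X^4;|\tilde X|\le h]+h^{-1}\big).
\]
The sum over $j$ is at most $C_\epsilon(1+\Exp\tilde X^2)$. Finally, $W_\epsilon\le\sum_{i,j}(\max_{s\le2^j}|\tS_i(s)|-\epsilon2^{j-1})^+$.
\end{IEEEproof}

The next lemma shows that moving the sample sizes by order $\sqrt L$, in any adaptive way, changes the mean of $\Psi_A$ by only $O(1)$. Fix $c\in[0,1]^M$, a set $H$ in its support, and finitely many hyperplanes through the origin whose normals are supported on $H$. Let $m_i:=\lfloor c_it_A\rfloor$, and let $g$ be the $|\cdot|$-distance from $\tS(m)$ to the union of the hyperplanes. Set
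\begin{gather*}
\chi_j:=\max_{i\in H}\ \max_{s\ge0,\ |s-m_i|\le2^j}|\tS_i(s)-\tS_i(m_i)|,\qquad \bar\chi_j:=\chi_0+\dots+\chi_j,\\
\Xi:=\sqrt L+\max_i\max_{s\le\bar n}|\tS_i(s)| .
\end{gather*}
Under \eqref{mom}, Doob's inequality gives $\Exp\bar\chi_j^2\le C2^j$ and $\Exp\Xi^2\le CL$.

\begin{lemma}\label{l:ant}
Suppose \eqref{mom} holds. Let $\epsilon>0$, and let $U\ge0$ be any random variable.
\begin{itemize}
\item[(i)] $\Pro(g\le y)\le C(1+y)/\sqrt L$ for $y\ge0$.
\item[(ii)] If a random integer $q\ge0$ satisfies $2^q\le C(\Xi+U)$, then $\Exp[\bar\chi_q;g\le2\bar\chi_q]\le C_\epsilon+\epsilon\Exp U$.
\item[(iii)] In the first problem, let $c$ be optimal for $F(A)$, and set $\psi_A:=\Exp\Psi_A(\tS(m))$. If a stopping time $\rho$ of any sampling rule has finite mean and $\max_{i\in H_A}|N_i(\rho)-m_i|\le C(\Xi+U)$, then
\[
|\Exp\Psi_A(\tY(\rho))-\psi_A|\le C_\epsilon+\epsilon\Exp U .
\]
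\end{itemize}
\end{lemma}
\begin{IEEEproof}
A sum of $n$ nondegenerate iid variables lies in any given interval of length $y$ with probability at most $C(1+y)/\sqrt n$ \cite[Ch.~III]{petrov}. For the sources in $H$, let block 1 consist of the increments with index at most $m_i/4$, and block 2 of those with index in $(m_i/4,m_i/2]$. The concentration bound gives (i), even conditionally on all increments outside either block.

(ii) Let $\Sigma_\epsilon:=\sum_j(\chi_j-\epsilon2^j)^+$. Its mean is bounded by Lemma \ref{l:sum}, and
\begin{equation}\label{chi}
\bar\chi_q\le2\epsilon2^q+\Sigma_\epsilon\qquad\text{for every }\epsilon>0 .
\end{equation}
This settles the event $U>\Xi$, after rescaling $\epsilon$. So assume $U\le\Xi$, and hence $2^q\le C\Xi$. If $2^q>\min_{i\in H}m_i/2$, then $\Xi\ge\eta L$. In that case \eqref{chi} gives $\bar\chi_q\le C\Xi^2/L+\Sigma_1$, which has bounded mean.

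It remains to treat $q=j$ with $2^j\le\min_{i\in H}m_i/2$. Call the increments of the sources in $H$ with index in $(m_i-2^j,m_i+2^j]$ the window. Let $\Xi_1$ be the largest absolute partial sum in block 1. Let $\Xi_2$ be defined as $\Xi$, with block 1 and the window replaced by zeros. Then $\Xi\le\Xi_1+\Xi_2+2\chi_j$, so one of $\Xi_1,\Xi_2,\chi_j$ is at least $\eta2^j$.

If $\chi_q\ge\eta2^q$, then \eqref{chi} gives $\bar\chi_q\le3\Sigma_{\eta/2}$. For $l=1,2$, the variable $\Xi_l$, the window and block $3-l$ are independent. The conditional form of (i) and Chebyshev's inequality yield
\begin{align*}
\Exp[\bar\chi_j;\ g\le2\bar\chi_j,\ \Xi_l\ge\eta2^j]
&\le\frac{C}{\sqrt L}\,\Exp[\bar\chi_j(1+\bar\chi_j)]\,\Pro(\Xi_l\ge\eta2^j)\\
&\le C\min\{2^j/\sqrt L,\ \sqrt L/2^j\}.
\end{align*}
The sum over $j$ is bounded, which proves (ii).

(iii) Take $H=H_A$ and the hyperplanes of $F(A)$. Let $w^{(j)}$ attain $\Psi_A$ at the point $\tS((m-2^j\one_{[M]})^+)$. For $i\in H$ and $s\ge1$, set $\omega_i(s):=w_i^{(j)}$, where $j\ge0$ is least with $s>m_i-2^j$. For $i\notin H$, let $\omega_i(s)$ be the constant value of $w_i$. Define
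\[
\mathcal M(n):=\sum_i\sum_{s\le n_i}\omega_i(s)\tilde X_i(s).
\]
Both $\omega_i(s)$ and the event $\{N_i(\rho)\ge s\}$ are determined by the other sources, the randomization, and the first $s-1$ observations of source $i$. Since $\Exp\rho<\infty$, it follows that $\Exp\mathcal M(N(\rho))=\Exp\mathcal M(m)=0$. The difference to be bounded is therefore the mean of
\[
\Upsilon:=\Psi_A(\tS(N(\rho)))+\mathcal M(N(\rho))-\Psi_A(\tS(m))-\mathcal M(m).
\]
The coordinates outside $H$ cancel in $\Upsilon$. Let $q\ge0$ be least with $\max_{i\in H}|N_i(\rho)-m_i|\le2^q$. Only $w^{(0)},\dots,w^{(q)}$ enter $\Upsilon$, each on one interval of indices per source, so $|\Upsilon|\le C\bar\chi_q$. If $\chi_q<g$, all the points involved lie in the cell of $\tS(m)$, and $\Upsilon=0$. Now apply (ii).
\end{IEEEproof}

\section{The completion and the tracking rule}\label{a:rules}

\begin{IEEEproof}[Proof of Proposition \ref{p:comp}]
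Suppose the decision $B$ makes the forbidden number of errors of some type. Then $A\triangle B\supseteq U$ for a generator $a\one_U$ of $\Omega_B$ of that type, where $a\in\{1,r\}$. At the time of the decision, $a\sum_{i\in U}Y_i^-\ge d$. Hence $\sum_{i\in U'}Y_i\le-d/a$ for some $U'\subseteq[M]$. By \eqref{ville}, this has probability at most $2^Me^{-d/a}\le e^{-L/a}$, as required.

Let $B$ attain $Q(\rho)$, and let $y:=(d-Q(\rho))^++\sum_iY_i(\rho)^-$. Since $(s_i^B\Lambda_i)^+\le Y_i\one\{i\notin A\triangle B\}+Y_i^-$, we have $G_{A,B}(Y(\rho))\ge d-Cy$. If $0\in\Omega_{A,B}$, this gives $d\le Cy$, and we may replace $B$ by $A$ in the last inequality. So we may assume $0\notin\Omega_{A,B}$. Then $Q\ge d$ once every $Y_i$ has risen by $Cy$. By the bound on $\Theta_i$, this takes conditional expected time at most $C(1+y)$. Each of these instants adds at most $M/K$ to the time needed for \eqref{budget}.
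\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{p:track}]
We may take $\epsilon$ small. Let $C_1$ be a Lipschitz constant for $\tau$, $\nu_i$ and $\tau-\nu_i$ as functions of $x$. The increments of $x(n)$ are those of $\tY(n)$. So, for a stopping time $n'\in[n_0,\rho]$ and $n'\le n\le\rho$,
\[
|x(n)-x(n')|\le\epsilon(n-n')+W(n'),
\]
where $W(n')$ has the law of $W_\epsilon$ given $\cF_{n'}$. For $n<\rho$ and $2C_1\epsilon\le1$, it follows that
\[
0<u(n)\le u(n')-(n-n')/2+C_1W(n').
\]
Therefore
\begin{equation}\label{osc}
\begin{aligned}
\rho-n'&\le2u(n')^++1+2C_1W(n'),\\
\max_{n'\le n\le\rho}|x(n)-x(n')|&\le\epsilon(2u(n')^++1)+2W(n').
\end{aligned}
\end{equation}
With $n'=n_0$, and after renaming $\epsilon$, this gives the first two bounds in \eqref{tr1}.

For $i\in P$, let $a$ be either $a_i$ or $u-a_i$. The \emph{action} of $a$ is to sample $i$ in the first case and to skip $i$ in the second. In both cases, $a(n)$ is a nonnegative Lipschitz function of $x(n)$ minus the number of times the action has been taken. The action is chosen only when $a(n)\ge u(n)/2$.

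Suppose $y:=-a(\rho)>0$. Then the action has been chosen, for the last time at some $n''<\rho$, and
\[
u(n'')/2+y\le1+C_1|x(\rho)-x(n'')|.
\]
Let $j\ge0$ be least with $u(n'')\vee y\le2^j$, and let $n^{(j)}$ be the first time that $u\le2^j$. This is a stopping time, and $n^{(j)}\le n''$. For $j\ge1$, \eqref{osc} gives
\[
2^{j-2}\le1+6C_1\epsilon2^j+4C_1W(n^{(j)}).
\]
If $96C_1\epsilon\le1$ and $j\ge4$, this implies $2^j\le32C_1W(n^{(j)})$. Thus
\[
a(\rho)^-\le8+\sum_j2^j\,\one\{2^j\le32C_1W(n^{(j)})\},
\]
whose conditional mean is at most $8+64C_1\Exp W_\epsilon$.

Let $e$ be the largest of the variables $a(\rho)^-$. Since $u(\rho)\le0$, we have $|a_i(\rho)|\le e$ and $u(\rho)\ge-2e$. The first inequality is the last bound in \eqref{tr1}. Both inequalities, with the constraints \eqref{plan} for $\nu(x(\rho),b)$, give \eqref{tr2}.
\end{IEEEproof}

We record one consequence of Proposition \ref{p:comp}. Suppose a rule is halted by time $\bar n$, and $\cA$ is an event known at the halting time. Since $Q\ge0$ and $\Exp Z\le M$,
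\begin{equation}\label{rare}
\Pro(\cA)=O(1/L)\quad\Longrightarrow\quad\Exp[T;\cA]=O(1).
\end{equation}

\section{The lower bounds}\label{a:lb}

Consider a policy in $\cC(\alpha)$ with $\Exp T<\infty$. In this appendix, $N$, $Y$ and $\tY$ without an argument are evaluated at $T$. For $\cA\in\cF_T$, the likelihood ratio identity gives
\begin{equation}\label{cm}
\Pro_A\Big(\cA,\ \sum_{i\in A\triangle A'}Y_i\le y\Big)\le e^y\,\Pro_{A'}(\cA).
\end{equation}
Take a decision $B$ and a generator $a\one_U$ of $\Omega_B$. Let $U':=U\setminus(A\triangle B)$ and $A':=A\triangle U'$. Then $B$ errs on all of $U$ under $A'$, so $\Pro_{A'}(\Delta=B)\le e^{-L/a}$. By \eqref{cm},
\[
\Pro\Big(\Delta=B,\ a\sum_{i\in U'}Y_i\le L-y\Big)\le e^{-y/a},\qquad y>0.
\]
Summing over $B$ and $U$, we obtain
\begin{equation}\label{zeta}
\zeta:=(L-G_{A,\Delta}(Y))^++Z,\qquad\Exp\zeta\le C.
\end{equation}
In the first problem, also $G_\Omega(Y)\ge L-\zeta$. In both problems, \eqref{budget} gives, for every $\epsilon>0$,
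\begin{equation}\label{path}
L-\zeta\le v_{A,\Delta}T+C|\tY|\le(v_{A,\Delta}+C\epsilon)T+CW_\epsilon .
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{t:first}]
By \eqref{path}, $(v_A+C\epsilon)\Exp T\ge\Exp(L-CW_\epsilon)^+-C\sim L$, and $\epsilon$ is arbitrary. Conversely, take $B$ with $v_{A,B}=v_A$ and an optimal $c$ for it. Sample each source $\lfloor c_it_A\rfloor$ times within $\lceil t_A\rceil$ instants, halt and complete. The law of large numbers in $L^1$ gives $\Exp(d-Q(\rho))^+=o(L)$, and Proposition \ref{p:comp} applies.
\end{IEEEproof}

Assume \eqref{mom} from now on. Primes on $F$, $\tY$, $\zeta$ and $\cE$ indicate the quantities defined for another subset $A'$.

\begin{lemma}\label{l:lr}
Let $v_{A'}>v_A$. Suppose that $\cE'\ge v_{A'}T-L-C|\tY'|$ and that $\Exp_{A'}(\cE')^+=o(L^\epsilon)$ for all $\epsilon>0$. Then, for all $\epsilon>0$,
\[
\Pro_A\Big(\sum_{i\in A\triangle A'}Y_i\le(1-\epsilon)\ell\Big)\to0.
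\]
\end{lemma}
\begin{IEEEproof}
Fix $v\in(v_A,v_{A'})$ and let $\cA:=\{T\ge L/v\}$. By \eqref{path}, $\Pro_A(\cA)\to1$. On $\cA$, we have $\cE'\ge\eta L-CW'_\eta$ for small $\eta$, where $W'_\eta$ is defined under $A'$. Markov's inequality gives $\Pro_{A'}(\cA)=o(L^{\epsilon-1})$, and \eqref{cm} concludes.
\end{IEEEproof}

\emph{A policy designed for $A$.} Run the tracking rule from time 0 with $(A,B,[M])$, where $v_{A,B}=v_A$, taking $B=A$ in the first problem. Then $b=0$, $x(n)=\tY(n)$ and $\tau_0=t_A$. By \eqref{tr1}, $\Pro(\rho>\bar n)=O(1/L)$, and for small $\epsilon$ the last term in \eqref{value} has bounded mean. Thus \eqref{tr2}, \eqref{rare} and Proposition \ref{p:comp} give
\begin{equation}\label{oracle}
v_A\cJ_A\le L+\Exp\max_{(w,\lambda)\in\cW(\Omega_{A,B},F)}(-w\cdot\tY(\rho))+C .
\end{equation}

\subsection{Misclassification error rate}

\begin{IEEEproof}[Proof of Theorem \ref{t:lbmis}]
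(i) For the policy just described, $\nu(0,0)/t_A$ is an optimal $c$. Also $|\tY(\rho)|\le\Xi+2W$, because \eqref{tr1} implies $t_A\le W$ when $\rho>\bar n$. By \eqref{tr1} and Lemma \ref{l:mis}(ii), Lemma \ref{l:ant}(iii) applies with $U=W$. So \eqref{oracle} gives $v_A\cJ_A\le L+\psi_A+C$.

For an arbitrary policy, define $\cE:=v_AT-L-\Psi_A(\tY)$. For every dual solution, \eqref{budget} and $N_i\le T$ give
\begin{equation}\label{dual}
v_AT\ge\sum_i(\lambda\vee w_iF_i)N_i\ge w\cdot(F\circ N)+\sum_i(\lambda-F_i)^+N_i .
\end{equation}
Moreover, $w\cdot(F\circ N)\ge L-\zeta-w\cdot\tY$. Choosing the dual solution that attains $\Psi_A(\tY)$ and $\lambda_A(\tY)$, we get
\begin{equation}\label{slack}
\cE\ge\sum_i(\lambda_A(\tY)-F_i)^+N_i-\zeta .
\end{equation}

Next, $|\tY|\le\Xi+\eta(T-\bar n)^++W$, where $W$ is the analogue of $W_\eta$ for the walks restarted at index $\bar n$. Also $v_A(T-\bar n)^+\le\cE^++k|\tY|$. Taking $\eta=v_A/(2k)$ gives $|\tY|\le C(\Xi+W+\cE^+)$.

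Consider the system \eqref{plan} with $P=[M]$, $x=0$, $b=0$ and the extra constraint $t\le t_A$. Its solutions are the points $t_A(c,1)$ with $c$ optimal. The point $(N,T)$ violates it by at most $C(1+\zeta+\cE^++|\tY|)$. Hoffman's bound and Lemma \ref{l:mis}(ii) give
\begin{equation}\label{near}
\max_{i\in H_A}|N_i-m_i|\le C(\Xi+W+\zeta+\cE^+).
\end{equation}
By Lemma \ref{l:ant}(iii), and since $\cE^-\le\zeta$,
\[
v_A\Exp T=L+\Exp\Psi_A(\tY)+\Exp\cE\ge L+\psi_A+(1-\epsilon)\Exp\cE^+-C_\epsilon .
\]
Together with the upper bound, this proves
\begin{equation}\label{bench}
v_A\cJ_A=L+\psi_A+O(1),\qquad(1-\epsilon)\Exp\cE^+\le v_A\cR_A+C_\epsilon .
\end{equation}

If $H_A=\emptyset$, then $\Psi_A$ is linear and $\psi_A=0$. In general, $\Psi_A$ is Lipschitz and positively homogeneous. The central limit theorem and uniform integrability give $\psi_A=\sqrt{t_A}\,\Exp\Psi_A(\xi)+o(\sqrt L)$. With third moments, the Wasserstein-1 distance between $\tS_i(m_i)$ and $\mathcal N(0,m_i\sigma_i^2)$ is at most $\Exp|\tilde X_i(1)|^3/\sigma_i^2$ \cite{goldstein}, so the remainder is $O(1)$.

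(ii) For a uniformly good family, \eqref{bench} gives $\Exp_{A'}(\cE')^+=o(L^\epsilon)$ for all $A'$ and $\epsilon>0$. By \eqref{near} and Kolmogorov's inequality, $(\tY_i-\tS_i(m_i))/\sqrt L\to0$ in probability for $i\in H_A$. So $\tY/\sqrt{t_A}$ converges in law to $\xi$ on the coordinates in $H_A$. Note that $\lambda_A$ is almost surely continuous at $\xi$.

Let $i$ be a source with a nonzero term in \eqref{kappa}, and let $A':=A\triangle\{i\}$. Then $F_i'=\bar F_i>F_i$, and $c_i=0$ by Lemma \ref{l:mis}(i). We claim that, for all $\epsilon>0$,
\begin{equation}\label{claim}
\Pro\big(\lambda_A(\tY)<\bar F_i,\ N_i\le(1-2\epsilon)\gamma_i\ell/F_i\big)\to0 .
\end{equation}
By the strong law, we may add to this event the condition $Y_i\le(1-\epsilon)\gamma_i\ell$.

If $\gamma_i=1$, then $v_{A'}>v_A$ by Lemma \ref{l:mis}(iii), and Lemma \ref{l:lr} gives the claim.

If $\gamma_i=1/2$, then Lemma \ref{l:mis}(iii) gives $v_{A'}=v_A$ and $\cW(F')\subseteq\cW(F)$. It also shows that $\Phi:=\Psi_A-\Psi_{A'}$ is positive exactly where $\lambda_A<\bar F_i$. The function $\Phi$ depends only on the coordinates in $H_A$, so $\Phi(\tY')=\Phi(\tY)$. For every $(w,\lambda)\in\cW(F)$, \eqref{dual} gives
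\[
v_AT\ge w\cdot(F'\circ N)-\bar F_iN_i\ge L-\zeta'-w\cdot\tY'-\bar F_iN_i .
\]
Maximizing over $w$ yields $\cE'\ge\Phi(\tY)-\bar F_iN_i-\zeta'$. For fixed $\delta>0$, the event
\[
\cA:=\{\Phi(\tY)\ge\delta\sqrt{t_A},\ N_i\le\ell/F_i\}
\]
thus has $\Pro_{A'}(\cA)=o(L^{(\epsilon-1)/2})$, by Markov's inequality. By \eqref{cm}, $\Pro(\cA,\,Y_i\le(1-\epsilon)\ell/2)\to0$. The upper limit of the probability in \eqref{claim} is therefore at most $\Pro(0<\Phi(\xi)\le\delta)$. Letting $\delta\to0$ proves the claim.

From \eqref{slack} and \eqref{claim}, we get $\liminf\Exp\cE^+/\ell\ge(1-2\epsilon)v_A\kappa_A$. Now use \eqref{bench} and let $\epsilon\to0$.
\end{IEEEproof}

\subsection{Familywise error rates}

\begin{IEEEproof}[Proof of Theorem \ref{t:lbfam}]
In \eqref{oracle} the dual solution is unique, so Wald's identity gives $v_A\cJ_A\le L+C$.

For an arbitrary policy, let $\cE:=v_AT-L+\bar w\cdot\tY$, which has mean $v_A\Exp T-L$. By \eqref{budget}, $v_AT\ge\sum_i(\lambda+\mu_i)N_i=\bar w\cdot(F\circ N)$, so $\cE\ge\bar w\cdot Y-L$. If $\Delta$ is optimal, then $\bar w=w^\Delta+p^\Delta$, and \eqref{zeta} gives
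\[
\cE\ge p^\Delta\cdot Y^+-C\zeta .
\]
If $\Delta$ is not optimal, then $v_{A,\Delta}$ is smaller than $v_A$ by a fixed amount. For small $\epsilon$, \eqref{path} then gives
\[
\cE\ge\eta L-C(\zeta+W_\epsilon).
\]
Hence $\Exp\cE^-\le C$. This proves $v_A\cJ_A=L+O(1)$ and $\Exp\cE^+=v_A\cR_A+O(1)$, for every $A$.

For a uniformly good family, the last display shows that $\Delta$ is optimal with probability tending to 1. By Lemma \ref{l:lr}, the vector $Y^+/((1-\epsilon)\ell)$ is feasible in \eqref{kappa2} with probability tending to 1. Therefore $\liminf\Exp\cE^+/\ell\ge(1-\epsilon)v_A\kappa_A$.
\end{IEEEproof}

\section{Attainment of the bounds}\label{a:opt}

All the policies below belong to $\cC(\alpha)$ by Proposition \ref{p:comp}.

\begin{IEEEproof}[Proof of Theorem \ref{t:all}]
For each $D$, fix a policy in $\cC(\alpha)$ whose stopping time $T_D$ has $\Exp_DT_D\le\cJ_D+1=O(L)$. Sample all sources until $\min_i|\Lambda_i|\ge2\ell$, and let $D$ be the value of $\fD_n$ at that time. Run the policy for $D$ on fresh data for at most $L^2$ instants. Then halt, discard its decision, and complete.

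The first stage lasts at most $\max_i\Theta_i(2\ell)$ instants, which has mean $O(\ell)$. By \eqref{ville}, $\Pro(D\ne A)\le M/L^2$, so this event contributes $O(\ell)$ to $\Exp T$.

Let $D=A$. The second stage takes at most $T_A$ instants and $KT_A$ observations, whether or not it is cut off. It is cut off with probability $O(1/L)$, and then $(d-Q(\rho))^+\le d$. Otherwise, since the first stage left all $Y_i$ positive, $Q(\rho)\ge L-\zeta$, where $\zeta$ is defined by \eqref{zeta} from the fresh data. Proposition \ref{p:comp} now gives $\Exp T\le\cJ_A+O(\ell)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:ubmis}]
\emph{Step 1: Stages 1 and 3.} At each instant of these stages, some source with $|\Lambda_i|<\ell$ is sampled. Their total duration is thus at most $\sum_i\Theta_i(\ell)$. Let $\Theta$ be 1 plus this duration plus the sum of $|\tilde X_i(s)|$ over the observations taken in these stages. Wald's second identity gives $\Exp\Theta^2=O(\ell^2)$.

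In each of the two stages, the tasks are determined by the signs of certain $\Lambda_i$. These signs stop changing within $\Theta_0:=\sum_i\Theta_i(0)$ instants. Indeed, between two changes the sampled set can only shrink. A source that causes the next change has therefore been sampled throughout the interval, and those observations are among its first $\Theta_i(0)$. Note that $\Exp\Theta_0\le C$.

Let $\cG\in\cF_{n_3}$ be the event that $n_2>n_1$ and that the sign of $\Lambda_i$ is correct for every source with a task $|\Lambda_i|\ge\ell$ at the end of Stage 1 or Stage 3. If those signs are correct and $n_2=n_1$, then $\Theta\ge\eta L$. So $\Pro(\cG^c)=O(1/L)$ by \eqref{ville}.

On $\cG$, the sets $D$ and $A$ agree on $P$, and $|F|_{P^c}\le\bar\lambda_D$. To see the latter, note that each $i\notin P$ has $\bar F_i\le\bar\lambda_D$ or $F_i=F_i(D)$, and $F_i(D)\le\bar\lambda_D$ by Lemma \ref{l:mis}(iii). The same lemma now shows that $v_D=v_A$, that $\bar\lambda_D=\bar\lambda_A$, and that $c$ is optimal for $A$. Also, $z=\tY\circ\one_P$, and Stage 4 uses the vector $F':=F\circ\one_{P'}$. We work on $\cG$ until further notice.

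\emph{Step 2: the duration of Stage 4.} Let $h:=t_A-n_2$ and $\delta:=|z(n_2)-z(n_2-1)|$. The rule that ends Stage 2 gives
\begin{equation}\label{hh}
0<h\le C_0\Xi,\qquad|z(n_2)|\le(h+1)/C_0-\sqrt L+\delta .
\end{equation}
For every $i$, $|N_i(n_3)-c_in_2|\le C\Theta$. If $c_i=1$, then $n_3-N_i(n_3)\le\Theta_0$ by Step 1.

The plan $(\nu,t)=h(c,1)$ violates \eqref{plan} for $(x(n_3),b)$ by at most $C(|z(n_2)|+\Theta)$. Hoffman's bound gives
\begin{equation}\label{tau0}
\tau_0\le h+C(|z(n_2)|+\Theta).
\end{equation}
With $W$ as in Proposition \ref{p:track}, let $U:=W+(\Theta-\sqrt L)^+$ on $\cG$ and $U:=0$ off $\cG$. Its mean is bounded. By \eqref{tr1}, \eqref{hh} and \eqref{tau0}, and with $m_i=\lfloor c_it_A\rfloor$,
\begin{equation}\label{win}
\rho-n_2\le C(\Xi+U),\qquad|N_i(n)-m_i|\le C(\Xi+U)\quad(i\in P,\ n_2\le n\le\rho).
\end{equation}
In particular, $\cG':=\cG\cap\{\rho\le\bar n\}$ satisfies $\Pro(\cG'^c)=O(1/L)$.

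\emph{Step 3: comparison with a plan made at time 0.} Set
\[
b_*:=\sum_{i\notin P}N_i(n_3),\qquad x_*:=\tY(\rho)+F\circ N(n_3)\circ\one_{P^c}.
\]
By Hoffman's bound, there is an optimal $(\nu,t)$ for $(x_*,b_*)$ within $C(|x_*|+\Theta)$ of $t_A(c,1)$. Let $\nu':=\nu-N(n_3)\circ\one_P$ and $t':=t-n_3$.

The pair $(\nu',t')$ meets the budget constraint in \eqref{plan} for $(x(\rho),b)$. It also meets the evidence constraint. Indeed, $F'\circ\nu'+x(\rho)$ equals $F'\circ\nu+x_*$ on $P'$, while off $P'$ its entries are $|\Lambda_i(n_3)|\ge x_{*i}$. As for the remaining constraints, $\nu'_j\ge0$ for the reserve, and
\begin{align*}
\nu_i'&\ge c_ih-C(|x_*|+\Theta)&&(i\in P),\\
t'-\nu_i'&\ge(1-c_i)h-C(|x_*|+\Theta)&&(i\in P',\ c_i<1),\\
t'-\nu'_i&\ge-\Theta_0&&(c_i=1).
\end{align*}
Apply Hoffman's bound once more, then \eqref{value}. Since $h\le t_A$, and $w_i=1$ off $P$, we get
\begin{equation}\label{main}
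v_A\big(n_3+\tau(x(\rho),b)\big)\le d+\Gamma+C\Theta_0+C(|x_*|+\Theta-\eta h)^+,
\end{equation}
where
\[
\Gamma:=\max_{(w,\lambda)\in\cW(F')}\Big\{-w\cdot\tY(\rho)+\sum_{i\notin P}(\lambda-F_i)N_i(n_3)\Big\}.
\]
The constants in \eqref{tau0} and \eqref{main} do not depend on $C_0$.

By \eqref{tr1} and \eqref{tau0}, $|x_*|+\Theta\le\epsilon h+C(|z(n_2)|+\Theta)+W$. Insert \eqref{hh}, and take $\epsilon$ small and $C_0$ large. The last term of \eqref{main} is then at most $C(1+U+(\delta-\eta h)^+)$, with a smaller $\eta$. This has bounded mean, because
\[
\Exp[(\delta-\eta h)^+;\cG]\le\sum_i\sum_{1\le n<t_A}\Exp\big(|\tilde X_i(1)|-\eta(t_A-n)\big)^+\le C .
\]
From \eqref{tr2}, \eqref{rare} and Proposition \ref{p:comp}, we conclude that
\begin{equation}\label{red}
v_A\Exp T\le L+\Exp[\Gamma;\cG']+C .
\end{equation}

\emph{Step 4: replacing $F'$ by $F$.} There are finitely many values of $D$, so we may fix one and intersect $\cG'$ with the event that it occurs. Apply Lemma \ref{l:ant} with this $c$, with $H=P$, and with the hyperplanes of $F$ and of all the possible $F'$. Let $q\ge0$ be least such that $2^q$ bounds $|N_i(n)-m_i|$ for $i\in P$ and $n_2\le n\le\rho$, and let $q:=0$ off the event considered. By \eqref{win},
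\begin{equation}\label{gap}
\Exp[\bar\chi_q;g\le2\bar\chi_q]\le C .
\end{equation}

Let $\cB$ be the event that $\inf_sS_i(s)\le-\ell/2$ for some $i\notin P$. Then $\Pro(\cB)\le M/\sqrt L$. Let $f$ take its final value in Stage 3. Off $\cB$, each $i\notin P$ has either $\bar F_i\le\hat\lambda\vee f$ or a correct sign, and so $F_i\le\hat\lambda\vee f$. Since $\hat\lambda\vee f=\hat\lambda\vee|F'|_{P^c}$ and $F'\le F$, Lemma \ref{l:mis}(iii) gives
\begin{equation}\label{same}
\lambda_{F'}(z(n_2))=\lambda_A(z(n_2))=\hat\lambda\vee f\qquad\text{off }\cB .
\end{equation}

The function $\Phi:=\Psi_{F'}-\Psi_A\ge0$ is Lipschitz and depends only on the coordinates in $P$. Off $\cB$, it vanishes at $z(n_2)$, by \eqref{same} and Lemma \ref{l:mis}(iii). If also $g>2\bar\chi_q$, then $z(n_2)$, $\tY(\rho)$ and $\tS(m)$ lie in one cell, on which \eqref{same} persists and $\Phi$ vanishes. Thus
\[
\Phi(\tY(\rho))\le C\bar\chi_q\one\{g\le2\bar\chi_q\}+C\one_{\cB}\max_{i\in P}\max_{s\le\bar n}|\tS_i(s)| .
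\]
The last maximum is independent of $\cB$. With \eqref{gap}, this gives $\Exp[\Phi(\tY(\rho));\cG']\le C$.

\emph{Step 5: the cost of exploration.} Always, $\Gamma\le\Psi_{F'}(\tY(\rho))+C\Theta$. Let $\cA:=\cB^c\cap\{g>2\bar\chi_q\vee C_2\Theta\}$, where $C_2$ is large. Splitting according to whether $g\le L^{1/4}$, Lemma \ref{l:ant}(i) and \eqref{gap} give $\Pro(\cA^c)=O(L^{-1/4})$. By the Cauchy-Schwarz inequality, $\Exp[\Theta;\cA^c]\to0$.

On $\cA$, the point $\tY(\rho)$ is at distance at least $C_2\Theta/2$ from the hyperplanes. So the maximum in $\Gamma$ is attained at a maximizer of $-w\cdot\tY(\rho)$. By \eqref{same}, its $\lambda$ is at most $\lambda^*:=\lambda_A(\tS(m))=\hat\lambda\vee f$. Hence
\[
\Gamma\le\Psi_{F'}(\tY(\rho))+\sum_{i\notin P}(\lambda^*-F_i)^+N_i(n_3).
\]
Consider $i\notin P$ with $F_i<\lambda^*$. It is not the final reserve, whose KL number equals $\lambda^*$. Once the signs have settled, it is sampled in Stage 1 only if $\bar F_i>\bar\lambda_A$ and $|\Lambda_i|<\ell$. In Stage 3 it is then sampled only if $\bar F_i>\lambda^*$ and $|\Lambda_i|<\ell/2$. Therefore
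\[
N_i(n_3)\le2\Theta_0+\Theta_i(\gamma_i\ell)\,\one\{\bar F_i>\lambda^*\}.
\]
By Lemma \ref{l:mis}(ii), $\lambda^*$ is the same random variable for all values of $D$. Summing over them, we obtain
\begin{align*}
\Exp[\Gamma;\cG']\le{}&\Exp[\Psi_A(\tY(\rho));\cG']+C\\
&+\sum_i\Exp\big[(\lambda^*-F_i)\,\Theta_i(\gamma_i\ell);\ F_i<\lambda^*<\bar F_i,\ \tS(m)\in\mathcal O\big],
\end{align*}
where $\mathcal O$ is the complement of the hyperplanes of $F$.

By the central limit theorem and the $L^1$ convergence of $\Theta_i(y)/y$, the last sum is $(v_A\kappa_A+o(1))\ell$. If $\kappa_A=0$, the sum is exactly 0, because $\xi$ gives positive probability to every cell.

Finally, $\Exp[\Xi;\cG'^c]\le C$ by the Cauchy-Schwarz inequality. So the first term equals $\Exp\Psi_A(\tY(\rho\wedge\bar n))+O(1)$. By \eqref{win} and Lemma \ref{l:ant}(iii), with $U+L\one_{\cG'^c}$ in place of $U$, this is $\psi_A+O(1)$. Comparing \eqref{red} with \eqref{bench} completes the proof.
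\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:ubfam}]
Let $n_0$ be the time at which tracking starts, and let $\Theta:=n_0+|\Lambda(n_0)|$. Then $\Exp\Theta^2=O(\ell^2)$. Let $\cG$ be the event that the final $D$ agrees with $A$ on $P$ and that $v_D\ge v_A$.

Suppose $\cG$ fails although the check passes. Then $\sum_{i\in A\triangle D}y_i\ge1$, either by the choice of $y$ on $P$ or by the constraints in \eqref{kappa2} for $D$. So $\sum_{i\in A\triangle D}Y_i(n_0)\le-\ell$. If instead $\cG$ and the check both fail, then some $Y_i(n_0)\le-\ell$. By \eqref{ville}, $\Pro(\cG^c)=O(1/L)$.

On $\cG$, we have $\tau_0\le t_D+C\Theta$. By \eqref{tr1}, $\Pro(\cG,\rho>\bar n)=O(1/L)$, and the last term in \eqref{value} has bounded mean. By Lemma \ref{l:fam}(ii), the maximum in \eqref{value} is over the single point $(w^B,\lambda)$ for $D$. Wald's identity, \eqref{tr2}, \eqref{rare} and Proposition \ref{p:comp} give
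\[
\Exp T\le\frac L{v_A}+\Exp\Big[\frac{v_Dn_0+\lambda b-w^B\cdot x(n_0)}{v_D};\ \cG\Big]+C .
\]
The numerator is at most $C\Theta$ in absolute value.

Let $\cA$ be the event that Stage 1 returns $A$ and the check passes. By Kolmogorov's inequality, $\Pro(\cA)\to1$. So $\cG\setminus\cA$ contributes $o(\ell)$, by the Cauchy-Schwarz inequality.

On $\cA$, every source with $\mu_i>0$ belongs to $P$ and has $N_i(n_0)=n_0$. Hence $v_An_0+\lambda b=\bar w\cdot(F\circ N(n_0))$, and the numerator equals
\[
p^B\cdot(F\circ N(n_0))-w^B\cdot\tY(n_0)\le\ell\,p^B\cdot y+C\ell^{2/3}+C|\tY(n_0)| .
\]
Here $p^B\cdot y=v_A\kappa_A$ and $\Exp[|\tY(n_0)|;\cA]=O(\sqrt\ell)$. Thus $\Exp T\le L/v_A+(\kappa_A+o(1))\ell$, and Theorem \ref{t:lbfam} concludes.
\end{IEEEproof}

\end{document}
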